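\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}

\title{On the final letter of lexicographic representatives\\ in braid monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_{n,1}$ be the limiting proportion of long positive braids with $n$ generators whose maximal lexicographic representative ends with the first generator. Flores and Gonz\'alez-Meneses proved that $P_{n,1}>\frac18$, and then that $P_{n,1}>0.1546$. We obtain the optimal bound: the sequence $P_{n,1}$ is strictly decreasing, and its limit $0.2404\ldots$ is determined by an explicit linear system built from the partial theta function. We also show that, for $n=3$ and for all large $n$, the second generator is a more frequent final letter than the first.
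\end{abstract}

\section{Introduction}

Consider the monoid of positive braids on $n+1$ strands,
$$
A_n=\left\langle a_1,\ldots,a_n \;\left|\; \begin{array}{cl} a_ia_j=a_ja_i & \mbox{if } |i-j|>1\\ a_ia_ja_i=a_ja_ia_j & \mbox{if } |i-j|=1\end{array}\right.\right\rangle .
$$
Order the generators by $a_1<\cdots<a_n$, represent each braid by its lexicographically greatest word, and call $\LL_n$ the resulting language. Gebhardt and Gonz\'alez-Meneses~\cite{GG} constructed the minimal automaton $\Gamma_n$ of $\LL_n$, in order to generate random braids. Flores and Gonz\'alez-Meneses~\cite{FG1} described $\Gamma_n$ completely. They deduced that the proportion of words of length $k$ in $\LL_n$ ending with $a_i$ has a limit $P_{n,i}$ as $k\to\infty$, and that $P_{n,1}>\frac18$ for every $n$.

This estimate was used in~\cite{FG2} to prove that the growth rates $\lambda_n$ of the monoids $A_n$ tend to $3.233636\ldots$, a constant from the theory of the partial theta function~\cite{KLV,KS}. That limit in turn improves the bound to $P_{n,1}>0.1546$, as noted in the closing remark of~\cite{FG1}. We know of no better bound. The values computed in~\cite{FG1} for $n\le 9$ decrease to $P_{9,1}=0.2594\ldots$, which leaves open whether the whole sequence decreases and what its infimum is. We answer both questions.

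\medskip\noindent
{\bf Theorems~\ref{T:monotone} and~\ref{T:limit}.} {\it The sequence $\{P_{n,1}\}_{n\ge1}$ is strictly decreasing. Its limit $P_\infty$ is determined by the linear system~\eqref{E:limit}, and $0.24047<P_\infty<0.24050$. In particular $P_{n,1}>P_\infty$ for every $n$, and no larger constant has this property.}
\medskip

The automaton $\Gamma_n$ has exponentially many states. Our first step is to replace it by a linear system in $2n+1$ unknowns, which gives $P_{n,1}$ exactly and whose coefficients are ratios of M\"obius polynomials evaluated at $1/\lambda_n$. We then compare the systems for $n$ and $n+1$.

It is suggested in the introduction of~\cite{FG1} that $a_1$ should be the most frequent final letter for every $n>2$. Our method shows that this is not so.

\medskip\noindent
{\bf Theorem~\ref{T:second}.} {\it One has $P_{n,2}>P_{n,1}$ for $n=3$ and for all sufficiently large $n$. The ratio $P_{n,2}/P_{n,1}$ converges to a number between $1.001$ and $1.004$.}
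\medskip

We do not decide whether $P_{n,2}>P_{n,1}$ for every $n\geq 3$.

Section~\ref{S:background} collects the known results that we use, and Section~\ref{S:ratios} studies ratios of M\"obius polynomials. The linear system is derived in Section~\ref{S:system}. Monotonicity is proved in Section~\ref{S:monotone}, and the limits are found in Section~\ref{S:asymptotic}. An appendix evaluates them with error bounds.

\section{The automaton and the growth series}\label{S:background}

Each $w\in\LL_n$ has a finite set $F_n(w)\subset A_n$ of \emph{minimal forbidden prefixes}. For $v\in\LL_n$, one has $wv\in\LL_n$ if and only if no element of $F_n(w)$ is a prefix of the braid represented by $v$. These sets are the states of $\Gamma_n$. Let $e_i(w)$ be the least $q\ge i$ such that $wa_ia_{i+1}\cdots a_q\notin\LL_n$, with $e_i(w)=\infty$ if there is none. The following is part of the description of $\Gamma_n$ in~\cite{GG}; see \cite[Propositions 3.1 and 3.6]{FG1}.

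\begin{proposition}\label{P:rules}
Let $w\in\LL_n$ end with $a_l$. The elements of $F_n(w)$ are the braids $a_i\cdots a_{e_i(w)}$ with $e_i(w)<\infty$, and possibly $a_{l+1}a_l$. One has $e_l(w)=\infty$, and $e_i(w)=i$ for $i\ge l+2$. If $wa_m\in\LL_n$, then $m\le l+1$ and, for $i<m$,
$$
e_i(wa_m)=\begin{cases} i & \mbox{if } i=l=m-1,\\ m & \mbox{if } e_i(w)=m-1,\\ e_i(w) & \mbox{otherwise.}\end{cases}
$$
\end{proposition}

Indices rise by at most one at each step. So a word of $\LL_n$ which contains $a_1$ and ends with a letter of index greater than $i$ can be written as $w_0a_iu$, where $u$ starts with $a_{i+1}$ and has only letters of index greater than $i$. Applying the rules along $u$ gives:

\begin{corollary}\label{C:entry}
For such a word $w=w_0a_iu$, one has $e_i(w)=i$ if $a_{i+1}$ occurs once in $u$. Otherwise $e_i(w)$ is the largest index in the suffix of $u$ which starts at its second $a_{i+1}$.
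\end{corollary}

The M\"obius polynomial on $m\geq1$ strands is $h_m(z)=\sum_S(-1)^{|S|}z^{|\vee S|}$. Here $S$ runs over the sets of generators of $A_{m-1}$, and $|\vee S|$ is the length of their least common multiple. We put $h_0=1$. The growth series of $A_{m-1}$ is $1/h_m$~\cite{Del}, and Bronfman's recurrence (see \cite[Section 3]{GG} or~\cite{FG2}) says that
\begin{equation}\label{E:theta}
\sum_{m\ge0}h_m(z)u^m=\frac1{\Theta(z,u)},\qquad \Theta(z,u)=\sum_{i\ge0}\theta_i(z)u^i,\qquad \theta_i(z)=(-1)^iz^{\binom i2}.
\end{equation}
The function $\Theta$ is the partial theta function. We have $h_1=1$, $h_2=1-z$, $h_3=1-2z+z^3$, $h_4=1-3z+z^2+2z^3-z^6$ and $h_5=1-4z+3z^2+3z^3-2z^4-2z^6+z^{10}$.

By inclusion--exclusion, the braids of $A_{m-1}$ having no generator other than $a_c$ as a prefix have generating series
\begin{equation}\label{E:onlyone}
h_ch_{m-c}/h_m ,
\end{equation}
because the M\"obius polynomial of the remaining generators is $h_ch_{m-c}$.

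Next, $\Theta(z,u)=1-u\,\Theta(z,zu)=1-u+zu^2\,\Theta(z,z^2u)$. Divide the first equality by $\Theta(z,u)\Theta(z,zu)$ and the second by $\Theta(z,u)\Theta(z,z^2u)$. Comparing coefficients gives, for $m\ge0$,
\begin{align}
h_m&=\sum_{c=0}^m z^ch_ch_{m+1-c},\label{E:Q1}\\
zh_m&=\sum_{i=0}^m z^{2i}h_i\,(h_{m+1-i}-h_{m+2-i}).\label{E:Q2}
\end{align}

Let $t_n=1/\lambda_n$. Then $h_{n+1}(t_n)=0$, and $h_{n+1}$ has no zero in $|z|<t_n$. The sequence $t_n$ is strictly decreasing (\cite{Jug}, see \cite[Theorem 5.1]{FG1}), and by~\cite{FG2} its limit is
$$
\tau=0.3092493386\ldots
$$
By \cite{KLV} and \cite[Theorem 4]{KS}, all zeros of $\Theta(\tau,\cdot)$ are real and positive, and there is a double zero at
$$
\zeta=2.3203769\ldots
$$
Since $h_5(0.418)<0$, we have
\begin{equation}\label{E:range}
0.309<t_n<0.418\qquad\mbox{for } n\ge4 .
\end{equation}

\section{Ratios of M\"obius polynomials}\label{S:ratios}

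For $m\ge0$ put
$$
\rho_m=\frac{h_m}{h_{m+1}},\qquad \sigma_m=\frac1{\rho_m},\qquad \ell_m=\frac{z\rho_m'}{\rho_m},\qquad B_m=1-\sigma_m ,
$$
and let $\rho_{-1}=0$. Notice that $\ell_m=z\rho_mB_m'$. The next lemma is a finite analogue of Sokal's positivity theorems for the leading root of $\Theta$ \cite[Theorems 1.1 and 1.2]{Sok}.

\begin{lemma}\label{L:positive}
The series $\rho_{m+1}/\rho_m$ and $B_{m+1}-B_m-z^{m+1}$ have nonnegative coefficients. Hence, for $0<z<t_m$,
$$
1=\rho_0<\rho_1<\cdots<\rho_m,\qquad 0=\ell_0<\ell_1<\cdots<\ell_m,
$$
and $\rho_1,\ldots,\rho_m,\ell_1,\ldots,\ell_m$ are increasing functions of $z$.
\end{lemma}

\begin{proof}
By \eqref{E:Q1},
$$
B_m=\sum_{c=1}^m z^c\prod_{i=1}^{c-1}\frac{\rho_{m-c+i}}{\rho_i}.
$$
Assume that $\rho_j/\rho_{j-1}$, whose constant term is $1$, has nonnegative coefficients for $1\le j\le m$. A termwise comparison shows that $B_{m+1}-B_m-z^{m+1}$ has nonnegative coefficients. So does $\rho_{m+1}/\rho_m=1/(1-\rho_m(B_{m+1}-B_m))$, and it is not constant. The remaining claims follow, as the series involved have no poles in $|z|<t_m$.
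\end{proof}

In particular $B_1=z$, $B_2=z+z^2$, and $B_m-z-z^2-z^3$ has nonnegative coefficients for $m\ge3$. Define $\kappa_0=0$, $\kappa_1=1$, and $\kappa_c=\frac74$ for $c\ge2$.

\begin{lemma}\label{L:exponent}
If $0.309\le s<z\le t_n$ and $0\le c\le n$, then $s^ch_c(s)\ge (s/z)^{\kappa_c}\,z^ch_c(z)$.
\end{lemma}

\begin{proof}
The derivative of $\log(z^ch_c)$ with respect to $\log z$ is $c-\ell_1-\cdots-\ell_{c-1}$. For $z\ge0.309$ the above expressions for $B_m$ give $\ell_1>0.44$, $\ell_2>0.83$, and $\ell_i>1$ for $i\ge3$. So the derivative is at most $\kappa_c$.
\end{proof}

For $1\le m\le n-1$ and $0<z\le t_n$, identity \eqref{E:Q2} reads $\sum_{i=0}^m\omega_i=1$, where the nonnegative numbers $\omega_i=\omega_i(m,z)$ are
\begin{equation}\label{E:omega}
\begin{gathered}
\omega_0=\frac{\sigma_m(1-\sigma_{m+1})}{z},\qquad \omega_1=z(1-\sigma_m),\\
\omega_i=z^{i-1}\cdot z^ih_i\cdot\rho_{m-1}\cdots\rho_{m+1-i}\,(1-\sigma_{m+1-i})\quad(i\ge2).
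\end{gathered}
\end{equation}
By \eqref{E:Q1}, the products $z^ih_i\rho_{m-1}\cdots\rho_{m+1-i}$ with $2\le i\le m$ add up to $1-z-\sigma_m$. Therefore
\begin{equation}\label{E:tail}
\sum_{i=2}^m z^{1-i}\omega_i\le(1-\sigma_{m-1})(1-z-\sigma_m).
\end{equation}

\begin{lemma}\label{L:bounds}
Let $n\ge4$ and $t=t_n$. Then
$$
t\rho_{n-1}(t)\le\tfrac74,\qquad t\rho_{n-2}(t)\le\tfrac54,\qquad t^2\rho_{n-3}(t)\le\tfrac38 .
$$
Moreover, for $1\le m\le n-1$ and $0.309\le z\le t$,
\begin{equation}\label{E:drift}
-\omega_0+\omega_1+\sum_{i\ge2}\left(i+\tfrac34\right)\omega_i<0 .
\end{equation}
\end{lemma}

\begin{proof}
We use four polynomials:
\begin{align*}
\pi_1&=\tfrac47+2z-\tfrac{19}7z^2+\tfrac{44}{49}z^3,&
\pi_2&=\tfrac45+\tfrac{54}{35}z-\tfrac{17}5z^2+\tfrac{36}{25}z^3,\\
\pi_3&=\tfrac{14}3z-\tfrac{47}{15}z^2-8z^3+\tfrac83z^4+\tfrac{64}9z^5,&
\pi_4&=\tfrac{23}4z-\tfrac{281}{28}z^2+\tfrac{33}7z^3 .
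\end{align*}
They are concave on $[0.309,\,0.418]$. The following tangent lines, rounded to four decimals, show that all four are smaller than $1$ on that interval.
\begin{center}
\begin{tabular}{c|cccc}
 & $\pi_1$ & $\pi_2$ & $\pi_3$ & $\pi_4$\\ \hline
point & $0.418$ & $0.309$ & $0.39$ & $0.4$\\
value & $0.9988$ & $0.9946$ & $0.9947$ & $0.9960$\\
slope & $0.2015$ & $-0.1459$ & $0.0276$ & $-0.0157$
\end{tabular}
\end{center}

Take $z=t$ and suppose that $\sigma_{m+1}\ge b$. From \eqref{E:omega}, \eqref{E:tail} and $\sigma_{m-1}\ge\sigma_m$ we get $f(\sigma_m)\ge1$, where
$$
f(\sigma)=\frac{\sigma(1-b)}t+t(1-\sigma)(2-t-\sigma).
$$
The function $f$ is convex and $f(0)<1$. So if $c>0$ and $f(c)<1$, then $\sigma_m>c$. Starting from $\sigma_n(t)=0$, apply this for $m=n-1,n-2,n-3$ with
$$
(b,c)=\left(0,\tfrac47t\right),\qquad\left(\tfrac47t,\tfrac45t\right),\qquad\left(\tfrac45t,\tfrac83t^2\right).
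$$
The values $f(c)$ are $\pi_1(t),\pi_2(t),\pi_3(t)$. This proves the first three inequalities.

For $z\le t$ and $m\le n-1$ we now have $\sigma_m(z)\ge\frac47z$ and $\sigma_{m-1}(z)\ge\frac45z$. Also $(i+\frac74)z^{i-1}\le\frac{15}4z$ for $i\ge2$. Hence
$$
2\omega_1+\sum_{i\ge2}\left(i+\tfrac74\right)\omega_i\le 2z\left(1-\tfrac47z\right)+\tfrac{15}4z\left(1-\tfrac45z\right)\left(1-\tfrac{11}7z\right)=\pi_4(z)<1 .
$$
Subtracting $\sum\omega_i=1$ gives \eqref{E:drift}.
\end{proof}

The next result compares the ratios at two consecutive roots. Its proof is a first-contact argument, in the spirit of the sliding method for elliptic equations~\cite{BN}.

\begin{proposition}\label{P:sliding}
If $n\ge4$ and $0\le m\le n-1$, then $\rho_m(t_n)<\rho_{m+1}(t_{n+1})$.
\end{proposition}

\begin{proof}
Let $s=t_{n+1}$. The inequalities $\rho_m(z)<\rho_{m+1}(s)$, for $0\le m\le n-1$, hold at $z=s$. If the statement is false, there is a least $z\in(s,t_n]$ at which one of them becomes an equality, say $\rho_m(z)=\rho_{m+1}(s)$. Then $m\ge1$. Also $\sigma_j(z)\ge\sigma_{j+1}(s)$ for $0\le j\le n$, the case $j=n$ being due to $\sigma_{n+1}(s)=0$.

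Put $\mu=s/z<1$, $d_0=-1$, $d_1=1$, and $d_i=i+\frac34$ for $i\ge2$. By \eqref{E:omega} and Lemma~\ref{L:exponent},
$$
\omega_i(m+1,s)\ge\mu^{d_i}\,\omega_i(m,z)\qquad(0\le i\le m).
$$
We add these inequalities, and use the convexity of $d\mapsto\mu^d$ and \eqref{E:drift}:
$$
1\ge\sum_{i=0}^m\mu^{d_i}\omega_i(m,z)\ge\mu^{\sum_i d_i\omega_i(m,z)}>1 .
$$
This is a contradiction.
\end{proof}

\section{Description of the stationary distribution}\label{S:system}

Fix $n\ge2$ and $t=t_n$. From now on, $h_m$, $\theta_i$ and $\rho_m$ are evaluated at $t$ unless another argument is shown. For $E\subset\LL_n$ with generating series $E(z)$, put
$$
\PP(E)=\lim_{z\to t^-}h_{n+1}(z)E(z).
$$
If $E$ is the set of words which lead to given states of $\Gamma_n$, its proportion among the words of length $k$ converges \cite[Section 5]{FG1}. By Abel summation, the limit of this proportion is $\PP(E)$. The words without $a_1$ have series $1/h_n(z)$, which converges at $t$. They do not affect $\PP$, so we discard them.

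For $j,r\ge1$ with $j+r\le n+1$, let $E_{j,r}$ be the set of words with $e_i=i$ for all $i<j$ and $e_j\ge j+r$. In other words, $a_1,\ldots,a_{j-1}$ are forbidden and $a_j\cdots a_{j+r-1}$ is permitted. Let $Y_{j,r}=\PP(E_{j,r})$, and let $\xi_j$ be the value of $\PP$ on the set of words with $e_i=i$ for all $i\le j$. Thus $\xi_0=1$, $\xi_n=0$ and $P_{n,1}=tY_{1,1}$.

\begin{proposition}\label{P:relations}
The following relations hold:
\begin{align}
Y_{j,1}&=\xi_{j-1}-\xi_j,\label{E:R1}\\
Y_{j,1}-Y_{j,r}&=\sum_{c=1}^{r-1}t^c\,\frac{h_ch_{r-c}}{h_r}\,Y_{j+1,c},\label{E:R2}\\
Y_{j,n+1-j}&=t^j\,Y_{1,j}.\label{E:R3}
\end{align}
\end{proposition}

\begin{proof}
The first relation is immediate.

A word $w\in E_{j,1}\setminus E_{j,r}$ has $j<e_j(w)<j+r$, and its last letter has index greater than $j$. Cut it just before the second $a_{j+1}$ which follows its last $a_j$, obtaining $w=w_1v$. Letters of index greater than $j$ do not affect the conditions $e_i=i$ for $i<j$. So, by Corollary~\ref{C:entry}, the cut gives a bijection from $E_{j,1}\setminus E_{j,r}$ to the set of pairs $(w_1,v)$ such that:
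\begin{itemize}
\item $e_i(w_1)=i$ for all $i\le j$;
\item $v$ starts with $a_{j+1}$ and uses only the letters $a_{j+1},\ldots,a_{j+r-1}$;
\item $w_1v\in\LL_n$.
\end{itemize}
Write $v=a_{j+1}\cdots a_{j+c}\,v'$, where $1\le c\le r-1$ and $v'$ does not start with $a_{j+c+1}$. The condition on $w_1$ is then $w_1\in E_{j+1,c}$.

Consider the minimal forbidden prefixes after $w_1a_{j+1}\cdots a_{j+c}$. They include every letter $a_i$ with $j<i<j+c$ or $i\ge j+c+2$. Each of the others starts with $a_{j+c+1}$ or with a letter of index at most $j$. Recall that the first letter of a representative is the largest generator which is a prefix of the braid. So the possible words $v'$ are exactly the representatives of the braids in $\langle a_{j+1},\ldots,a_{j+r-1}\rangle\cong A_{r-1}$ having no generator other than $a_{j+c}$ as a prefix. Now \eqref{E:onlyone} gives \eqref{E:R2}.

Finally, a word in $E_{j,n+1-j}$ has $e_j=\infty$, so it ends with $a_j$. Corollary~\ref{C:entry}, applied to $i=j-1,\ldots,1$, shows that it ends with $a_1a_2\cdots a_j$. Conversely, every word with this suffix is in $E_{j,n+1-j}$. Thus $E_{j,n+1-j}=E_{1,j}\,a_1\cdots a_j$, which gives \eqref{E:R3}.
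\end{proof}

For a sequence $x=(x_0,x_1,\ldots)$, and for $0\le j<r\le n$, define
$$
\Phi_r(z,x)=\sum_{i=0}^r\theta_i(z)\frac{h_{r-i}(z)}{h_r(z)}\,x_i,\qquad
W_{j,r}=t^r\,\frac{h_{r-j-1}h_{n+1-r}}{h_{n-j}} .
$$
We put $W_{j,r}=0$ if $r\le j$.

\begin{theorem}\label{T:system}
The linear system
\begin{equation}\label{E:system}
x_j=\sum_{r=j+1}^nW_{j,r}\,y_r\quad(0\le j\le n),\qquad y_r=\Phi_r(t,x)\quad(1\le r\le n)
\end{equation}
has a unique solution with $y_1=1$. It satisfies $x_0=1+x_1$ and $1=y_1\ge\cdots\ge y_n=t$, and
$$
P_{n,1}=\frac{t_n}{1+x_1}.
$$
\end{theorem}

\begin{proof}
Relations \eqref{E:R1} and \eqref{E:R2} determine $Y$ from $\xi$, by induction on $r$. We claim that their solution is
\begin{equation}\label{E:solved}
h_rY_{j,r}=\sum_{i=0}^r\theta_ih_{r-i}\,\xi_{j-1+i}.
\end{equation}
Substitute this expression in $h_r(\xi_{j-1}-\xi_j)-\sum_{c=1}^{r-1}t^ch_{r-c}h_cY_{j+1,c}$. By \eqref{E:Q1}, the coefficient of $\xi_{j+i}$, for $0\le i\le r-1$, becomes
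$$
-\theta_i\sum_{c=i}^{r-1}t^ch_{c-i}h_{r-c}=-\theta_it^ih_{r-1-i}=\theta_{i+1}h_{r-1-i}.
$$
This proves the claim.

Put $x_j=\xi_j/Y_{1,1}$ and $y_r=Y_{1,r}/Y_{1,1}$. The case $j=1$ of \eqref{E:solved} is $y_r=\Phi_r(t,x)$. Let $f_m=h_mx_{n-m}$ for $0\le m\le n$. Let $g_0=0$, and $g_m=h_mt^{n+1-m}y_{n+1-m}$ for $1\le m\le n$. By \eqref{E:solved}, the relations \eqref{E:R3} and $\xi_n=0$ say that $\sum_i\theta_if_{m-i}=g_m$ for $0\le m\le n$. By \eqref{E:theta} this is equivalent to $f_m=\sum_ih_{m-i}g_i$, which is the first half of \eqref{E:system}.

The numbers $y_r$ are nonincreasing by definition, and $y_n=t$ by \eqref{E:R3}. Also $x_0=1+x_1$ by \eqref{E:R1}. Since $x_0=1/Y_{1,1}$, the formula for $P_{n,1}$ follows.

For uniqueness, observe that any solution of \eqref{E:system} yields, through \eqref{E:solved}, a solution of \eqref{E:R1}--\eqref{E:R3}. Any such solution satisfies
$$
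Y_{j,r}=t^jY_{1,j}+\sum_{c=1}^{n-j}t^ch_c\left(\frac{h_{n+1-j-c}}{h_{n+1-j}}-\frac{h_{r-c}}{h_r}\right)Y_{j+1,c},
$$
where the last fraction is omitted if $c\ge r$. By Lemma~\ref{L:positive}, the brackets are positive for $r<n+1-j$; they vanish for $r=n+1-j$. So $Y$ is a fixed vector of an irreducible nonnegative matrix. We already have a nonzero nonnegative fixed vector, so by the Perron--Frobenius theorem $Y$ is unique up to a scalar.
\end{proof}

For $n=2$ we get $x_1=t^3$ and $P_{2,1}=\frac12$. For $n=3$, where $t=0.479204\ldots$, the solution has $x_1=t^2+t^4$, $x_2=t^4$ and $y_2=1-t^3/(1-t)$. Hence
\begin{equation}\label{E:three}
P_{3,1}=\frac t{1+t^2+t^4}=0.37368\ldots,
\end{equation}
in agreement with \cite[Table 1]{FG1}.

The same argument applies to the second generator.

\begin{proposition}\label{P:second}
There are numbers $\tilde x_0,\ldots,\tilde x_{n-1}$ and $\tilde y_1\ge\cdots\ge\tilde y_{n-1}\ge0$ such that $\tilde x_0=x_0-t$, $\tilde y_1=P_{n,2}/P_{n,1}$, and
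$$
\tilde x_j=\sum_{r=j+1}^{n-1}t^r\,\frac{h_{r-j-1}h_{n-r}}{h_{n-1-j}}\,\tilde y_r,\qquad \tilde y_r=t\,y_{r+1}+\Phi_r(t,\tilde x).
$$
\end{proposition}

\begin{proof}
Consider only words which do not end with $a_1$, and define $\tilde Y_{j,r}$ and $\tilde\xi_j$ as before with $a_2,\ldots,a_n$ in place of $a_1,\ldots,a_n$. Then $\tilde\xi_0=1-P_{n,1}$ and $\tilde\xi_{n-1}=0$. The proofs of \eqref{E:R1} and \eqref{E:R2} are unchanged, so \eqref{E:solved} holds as well.

Let $Z_r$ be the value of $\PP$ on the set of all words after which $a_2\cdots a_{r+1}$ is permitted. Separating those which end with $a_1$ gives $Z_r=\tilde Y_{1,r}+tY_{1,r+1}$. The proof of \eqref{E:R3} now gives $\tilde Y_{j,n-j}=t^jZ_j$, and clearly $P_{n,2}=tZ_1$. Put $\tilde x_j=\tilde\xi_j/Y_{1,1}$ and $\tilde y_r=Z_r/Y_{1,1}$, and invert the convolution as in Theorem~\ref{T:system}.
\end{proof}

\section{Monotonicity}\label{S:monotone}

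In this section $n\ge4$, $t=t_n$, $s=t_{n+1}$ and $\mu=s/t$. Primes denote the objects attached to $A_{n+1}$. We write $\psi_j=x_{j-1}-x_j$ and $V_{j,r}=W_{j-1,r}-W_{j,r}$, so that $\psi_j=\sum_rV_{j,r}y_r$.

\begin{lemma}\label{L:W}
The following hold.
\begin{enumerate}
\item[(a)] $\sum_rW_{j,r}=t^{j+1}\rho_{n-j-1}$ for $0\le j\le n-1$.
\item[(b)] $W'_{j,r}\ge\mu^{j+1+\kappa_{r-j-1}}W_{j,r}$ for $0\le j<r\le n$.
\item[(c)] $V'_{j,r}\ge\mu^{j+7/4}V_{j,r}\ge0$ for $1\le j\le r\le n$.
\item[(d)] $x_{j+1}/x_j\le t\rho_{n-j-2}/\rho_{n-j-1}\le t$ for $1\le j\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \eqref{E:Q1}. With $c=r-j-1$ we have
$$
W_{j,r}=t^{j+1}\cdot t^ch_c\cdot\rho_{n-j-1}\cdots\rho_{n-j-c},
$$
so (b) follows from Lemma~\ref{L:exponent} and Proposition~\ref{P:sliding}.

For $1\le j\le r\le n$ we have $W_{j,r}/W_{j-1,r}=\rho_{r-j-1}/\rho_{n-j}\le1$. On passing to $A_{n+1}$, the numerator does not increase, by Lemma~\ref{L:positive}, and the denominator increases, by Proposition~\ref{P:sliding}. Together with (b), this gives (c).

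The same ratio increases with $r$, while $y_r$ is nonincreasing. Chebyshev's sum inequality gives $x_{j+1}/x_j\le\sum_rW_{j+1,r}/\sum_rW_{j,r}$, and (d) follows from (a).
\end{proof}

Let $T_{j,r}(z)=\sum_{i=j}^r\theta_i(z)h_{r-i}(z)/h_r(z)$, which is zero for $j>r$. For $r\ge1$, \eqref{E:theta} gives $T_{0,r}=0$, $T_{1,r}=-1$ and $T_{2,r}=\rho_{r-1}-1$. Summation by parts yields, for any sequence $x$,
\begin{equation}\label{E:parts}
\Phi_r(z,x)=x_0-x_1-\sum_{j\ge2}T_{j,r}(z)\,(x_{j-1}-x_j).
\end{equation}

\begin{lemma}\label{L:T}
For $0<z\le t$, $2\le r\le n$ and $j\ge2$, one has
$$
0\le T_{2,r}(z)-T_{j,r}(z)\le\tfrac85\,T_{2,r}(z).
$$
\end{lemma}

\begin{proof}
Let $b_i=z^{\binom i2}h_{r-i}(z)/h_r(z)$, with $b_i=0$ for $i>r$. For $2\le i<r$ we have $b_{i+1}/b_i=z^i\rho_{r-1-i}(z)\le\frac38$, by Lemma~\ref{L:bounds}. So the alternating sum $T_{2,r}-T_{j,r}=b_2-b_3+\cdots\pm b_{j-1}$ lies in $[0,b_2]$, and $T_{2,r}\ge\frac58b_2$.
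\end{proof}

\begin{lemma}\label{L:Phi}
Let $(x,y)$ be the solution of \eqref{E:system} for $A_n$. Then $\Phi_r(s,x)\ge y_r$ for $2\le r\le n$.
\end{lemma}

\begin{proof}
We show that $\Phi_r(z,x)$ is nonincreasing for $z\in[s,t]$. For $r=2$ it equals $1-\psi_2z/(1-z)$, so assume $r\ge3$. We have
$$
-z\,\partial_z\Phi_r(z,x)=\sum_{i=1}^r(-1)^{i-1}U_iL_i,
$$
where
$$
U_i=z^{\binom i2}\frac{h_{r-i}(z)}{h_r(z)}\,x_i,\qquad L_i=\binom i2+\ell_{r-1}(z)+\cdots+\ell_{r-i}(z).
$$
It suffices to prove $U_{i+1}L_{i+1}\le U_iL_i$ for odd $i<r$. By Lemmas~\ref{L:W}(d) and~\ref{L:bounds},
$$
\frac{U_{i+1}}{U_i}=z^i\rho_{r-1-i}(z)\,\frac{x_{i+1}}{x_i}\le t^{i+1}\rho_{n-i-2}(t)\le\tfrac38 .
$$
For $i\ge3$ we have $L_{i+1}\le2L_i$, which is enough.

For $i=1$ we have $L_2/L_1\le2+1/\ell_{r-1}(z)$, and also $U_2/U_1\le tz\rho_{r-2}(z)$. Thus
$$
\frac{U_2L_2}{U_1L_1}\le\frac34+t\,\frac{\rho_{r-2}(z)}{\rho_{r-1}(z)\,B_{r-1}'(z)},
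$$
where $B'_{r-1}$ is the derivative. The last fraction equals $(1-z-z^2)/((1-z)(1+2z))$ if $r=3$, and is at most $1/(1+2z+3z^2)$ if $r\ge4$. Both are smaller than $0.54$ for $z\ge0.309$, and $0.54\,t<\frac14$.
\end{proof}

\begin{theorem}\label{T:monotone}
The sequence $\{P_{n,1}\}_{n\ge1}$ is strictly decreasing.
\end{theorem}

\begin{proof}
We have $P_{1,1}=1$, $P_{2,1}=\frac12$, and $P_{3,1}$ is given by \eqref{E:three}. For $n=4$, where $t=0.4175\ldots$, the bound $y_r\ge t$ and Lemma~\ref{L:W}(a) give $x_1\ge t^3\rho_2>0.17$. Hence $P_{4,1}<0.36<P_{3,1}$.

Now let $n\ge4$ and suppose that $P_{n+1,1}\ge P_{n,1}$. Put $\varepsilon=1-\mu>0$. By Theorem~\ref{T:system}, our assumption means that
\begin{equation}\label{E:assume}
x_1-x_1'\ge\varepsilon\,(1+x_1).
\end{equation}
We will use \eqref{E:range}, and the inequality $\mu^d\ge1-d\varepsilon$ for $d\ge1$.

We first claim that $y'_r\ge y_r$ for $2\le r\le n$. Write $T_{j,r}=T_{j,r}(s)$, and let $M\ge0$ be the least number such that $y'_r\ge y_r-MT_{2,r}$ for all these $r$. By Lemma~\ref{L:bounds}, $T_{2,r}\le\frac7{4t}-1$. So Lemma~\ref{L:W}(c) gives, for $3\le j\le n+1$ and with $\psi_{n+1}=0$,
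$$
\psi_j-\psi'_j\le K_j,\qquad\mbox{where}\quad K_j=\varepsilon\left(j+\tfrac74\right)\psi_j+M\left(\tfrac7{4t}-1\right)\sum_rV_{j,r}\ \ge0 .
$$
By Lemma~\ref{L:Phi}, formula \eqref{E:parts} and Lemma~\ref{L:T},
\begin{align*}
y_r-y'_r&\le\Phi_r(s,x)-\Phi_r(s,x')\\
&=\sum_{j\ge3}(T_{2,r}-T_{j,r})(\psi_j-\psi'_j)-T_{2,r}\,(x_1-x'_1)\\
&\le T_{2,r}\Big(\tfrac85\sum_{j\ge3}K_j-\varepsilon(1+x_1)\Big).
\end{align*}
We bound the two parts of $\sum K_j$. By Lemma~\ref{L:W}(d),
$$
\sum_{j\ge3}\left(j+\tfrac74\right)\psi_j=\tfrac{19}4x_2+x_3+x_4+\cdots\le\left(\tfrac{19}4+\tfrac t{1-t}\right)x_2\le5.47\,x_2 .
$$
Moreover $x_1\ge x_2/t\ge2.392\,x_2$, and $x_2\le t^3\rho_{n-3}\le\frac38t\le0.15675$. Therefore
$$
\tfrac85\cdot5.47\,x_2-x_1\le6.36\,x_2<1 .
$$
For the second part, $\sum_{j\ge3}\sum_rV_{j,r}=\sum_rW_{2,r}\le\frac38t$, and $\frac85\cdot\frac38(\frac74-t)<0.87$. Altogether $y_r-y'_r\le0.87\,MT_{2,r}$ for every $r$. This forces $M=0$ and proves the claim.

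The claim, Lemma~\ref{L:W}(b) and $y_r\le1$ now give
$$
x_1-x'_1\le\varepsilon\sum_{r=2}^n(2+\kappa_{r-2})W_{1,r}\,y_r\le\varepsilon\Big(x_1+\sum_{r=2}^n(1+\kappa_{r-2})W_{1,r}\Big).
$$
Let $S=\sum_rW_{1,r}=t^2\rho_{n-2}\le\frac54t$. Since $W_{1,2}=t^2$ and $W_{1,3}=tS$,
$$
\sum_{r=2}^n(1+\kappa_{r-2})W_{1,r}=\left(\tfrac{11}4-\tfrac34t\right)S-\tfrac74t^2\le\tfrac{55}{16}t-\tfrac{43}{16}t^2<0.97 .
$$
Hence $x_1-x'_1<\varepsilon(1+x_1)$, contradicting \eqref{E:assume}.
\end{proof}

\section{Asymptotic properties}\label{S:asymptotic}

The entire function $\Theta(\tau,\cdot)$ has order zero, so it equals $\prod_k(1-u/\zeta_k)$, where $\zeta_1=\zeta_2=\zeta$ and all $\zeta_k$ are positive. Its linear coefficient gives $\sum_k1/\zeta_k=1$. Thus $\sum_{k\ge3}1/\zeta_k=1-2/\zeta<\frac17$, and $\zeta_k>7$ for $k\ge3$.

\begin{lemma}\label{L:top}
For fixed $r\ge0$, the ratio $\gamma_r=h_{n+1-r}(t_n)/h_n(t_n)$ tends to $r\zeta^{r-1}$ as $n\to\infty$. Moreover, $\rho_m(\tau)\le\zeta$ for every $m$.
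\end{lemma}

\begin{proof}
By Hurwitz's theorem, for large $n$ we can write
$$
\Theta(t_n,u)=(1-\alpha_nu+\beta_nu^2)\,Q_n(u),
$$
where $\alpha_n\to2/\zeta$, $\beta_n\to1/\zeta^2$, and $1/Q_n$ is holomorphic and uniformly bounded on $|u|\le7$. By \eqref{E:theta} and Cauchy's estimates,
$$
h_{m+1}(t_n)-\alpha_nh_m(t_n)+\beta_nh_{m-1}(t_n)=O(7^{-m}),
$$
uniformly in $n$. Lemma~\ref{L:bounds} gives $1/h_n(t_n)=\rho_0\cdots\rho_{n-1}\le6^n$. So $\gamma_{r-1}-\alpha_n\gamma_r+\beta_n\gamma_{r+1}\to0$ for each fixed $r\geq1$. As $\gamma_0=0$ and $\gamma_1=1$, the first claim follows by induction on $r$.

For large $n$ we have $\rho_m(\tau)\le\rho_{n-r}(t_n)=\gamma_{r+1}/\gamma_r$. Let $n\to\infty$, and then $r\to\infty$.
\end{proof}

Put $\eta_m=\zeta^mh_m(\tau)$ and consider the infinite system
\begin{equation}\label{E:limit}
\begin{gathered}
x_j=\frac1{j+1}\sum_{r>j}r\,\tau^r\eta_{r-j-1}\,y_r\quad(j\ge1),\qquad x_0=1+x_1,\\
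y_r=\Phi_r(\tau,x)\quad(r\ge1).
\end{gathered}
\end{equation}

\begin{theorem}\label{T:limit}
The system \eqref{E:limit} has a unique solution with $y$ bounded, and
$$
\lim_{n\to\infty}P_{n,1}=\inf_nP_{n,1}=P_\infty,\qquad\mbox{where}\quad P_\infty=\frac\tau{1+x_1}.
$$
Moreover, $0.24047<P_\infty<0.24050$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:top}, the coefficient $W_{j,r}=t_n^r\,h_{r-j-1}(t_n)\,\gamma_r/\gamma_{j+1}$ tends to
$$
W^\infty_{j,r}=\frac r{j+1}\,\tau^r\eta_{r-j-1}.
$$
Iterating Lemma~\ref{L:W}(b) gives $W_{j,r}\le(t_n/\tau)^{j+11/4}\,W^\infty_{j,r}$. By Lemma~\ref{L:W}(a) and Fatou's lemma, $W^\infty_{j,r}$ is summable in $r$. So dominated convergence applies for each fixed $j$, and
\begin{equation}\label{E:rows}
\sum_rW^\infty_{j,r}=\frac{j+2}{j+1}\,\tau^{j+1}\zeta .
\end{equation}

Let $\mathcal T$ be the affine map on bounded sequences which computes $x$ from $y$ by the first line of \eqref{E:limit}, and returns $(\Phi_r(\tau,x))_r$. The differences $x_{j-1}-x_j$, for $j\ge2$, are combinations of the $y_r$ with nonnegative coefficients, and all these coefficients add up to $\frac32\tau^2\zeta<0.333$. Lemmas~\ref{L:T} and~\ref{L:top} give $|T_{j,r}(\tau)|\le\zeta-1<1.33$ for $j\geq2$. By \eqref{E:parts}, $\mathcal T$ is therefore a contraction in the supremum norm, with constant less than $0.45$. This proves existence and uniqueness.

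The vectors $y$ of Theorem~\ref{T:system} have entries in $[0,1]$. By dominated convergence, each of their coordinatewise limit points is a fixed point of $\mathcal T$. So the finite solutions converge to the solution of \eqref{E:limit}, and $P_{n,1}\to P_\infty$. The limit is the infimum by Theorem~\ref{T:monotone}. The numerical bounds are proved in the appendix.
\end{proof}

Let $P_{n,a_1}$ be the limiting proportion of words $w\in\LL_n$ with $F_n(w)=F_n(a_1)$. It is shown in~\cite{FG1} that $P_{n,a_1}=t_nP_{n,1}$ and that $P_{n,a_1}>0.0478$. We obtain the optimal constant here as well.

\begin{corollary}
The sequence $\{P_{n,a_1}\}_{n\ge1}$ decreases strictly to $\tau P_\infty=0.0743\ldots$
\end{corollary}

\begin{theorem}\label{T:second}
One has $P_{n,2}>P_{n,1}$ for $n=3$ and for all sufficiently large $n$. The ratio $P_{n,2}/P_{n,1}$ converges to a number between $1.001$ and $1.004$.
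\end{theorem}

\begin{proof}
For $n=3$, Proposition~\ref{P:second} gives $\tilde x_0=1-t+t^2+t^4$, $\tilde x_1=t^2\tilde y_2$, and
$$
\tilde y_2=t^2+\tilde x_0-\frac{\tilde x_1}{1-t},\qquad \tilde y_1=t-\frac{t^4}{1-t}+\tilde x_0-\tilde x_1 .
$$
Hence $\tilde y_2=0.7167\ldots$ and $P_{3,2}/P_{3,1}=\tilde y_1=1.0165\ldots$

For general $n$ we have $0\le\tilde y_r\le\tilde y_1\le1/P_\infty$. The coefficient of $\tilde y_r$ in $\tilde x_j$ is at most $W_{j,r}$, by Lemma~\ref{L:positive}. So, by Lemma~\ref{L:top} and dominated convergence, every coordinatewise limit point of the vectors $\tilde y$ satisfies
\begin{equation}\label{E:limit2}
\begin{gathered}
\tilde x_j=\frac1{j+2}\sum_{r>j}(r+1)\,\tau^r\eta_{r-j-1}\,\tilde y_r\quad(j\ge1),\qquad \tilde x_0=x_0-\tau,\\
\tilde y_r=\tau y_{r+1}+\Phi_r(\tau,\tilde x)\quad(r\ge1),
\end{gathered}
\end{equation}
where $(x,y)$ is the solution of \eqref{E:limit}.

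As before, the differences $\tilde x_{j-1}-\tilde x_j$, for $j\ge2$, have nonnegative coefficients, which now add up to $\frac43\tau^2\zeta$. By \eqref{E:parts},
$$
\Phi_r(\tau,\tilde x)=\tilde x_0-\sum_{j\ge2}\big(1+T_{j,r}(\tau)\big)(\tilde x_{j-1}-\tilde x_j),\qquad |1+T_{j,r}(\tau)|\le\zeta .
$$
So \eqref{E:limit2} is the fixed point equation of a contraction $\tilde{\mathcal T}$ with constant at most $\frac43\tau^2\zeta^2<0.69$. Thus $P_{n,2}/P_{n,1}$ converges to the first coordinate $\tilde y_1$ of its fixed point. The appendix shows that $1.001<\tilde y_1<1.004$.
\end{proof}

\section*{Appendix: evaluation of the limits}

Iterating $\mathcal T$ and $\tilde{\mathcal T}$ gives both limits to any precision. The bounds stated above need only one step from a good trial vector.

The numbers $\eta_m$ are computed from \eqref{E:theta}. The first ones are $1$, $2.320377$, $3.719105$, $5.135683$, $6.556243$. Since
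$$
\sum_m\eta_mu^m=(1-u)^{-2}\prod_{k\ge3}(1-\zeta u/\zeta_k)^{-1},
$$
we have $\eta_m\le(m+1)/(3-\zeta)<\frac32(m+1)$. By Lemma~\ref{L:top}, for any sequence $x$,
$$
|\Phi_r(\tau,x)|\le\sum_i\tau^{\binom i2}\zeta^i\,|x_i|,\qquad\mbox{and}\qquad\sum_{i=1}^4\tau^{\binom i2}\zeta^i<4.39 .
$$

Take the trial vectors $x^*$ and $\tilde x^*$ in the table below, extended by zeros, and put
$$
y^*_r=\Phi_r(\tau,x^*),\qquad \tilde y^*_r=\tau y^*_{r+1}+\Phi_r(\tau,\tilde x^*).
$$
For instance, $y_2^*,\ldots,y_5^*$ are approximately $0.90618$, $0.86137$, $0.83555$, $0.81886$, and $\tilde y_1^*=1.0024\ldots$ By \eqref{E:parts}, all entries of $y^*$ and $\tilde y^*$ have modulus at most $\frac32$. Substituting them in the sums in \eqref{E:limit} and \eqref{E:limit2} gives the rows marked ``output''. The terms with $r>20$ contribute less than $10^{-7}$.

\begin{center}
\begin{tabular}{l|ccccc}
$j$ & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
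$x^*_j$ & $1.28593$ & $0.28593$ & $0.07638$ & $0.02171$ & $0.00636$\\
output ($\pm 2\cdot10^{-6}$) & & $0.285923$ & $0.076378$ & $0.021713$ & $0.006356$\\ \hline
$\tilde x^*_j$ & $0.97668$ & $0.2545$ & $0.0714$ & $0.0207$ & $0.0061$\\
output ($\pm10^{-5}$) & & $0.25448$ & $0.07140$ & $0.02073$ & $0.00614$
\end{tabular}
\end{center}

By \eqref{E:rows}, in both cases the outputs with $j\ge5$ change each $\Phi_r$ by less than $3\cdot10^{-6}$.

In the first system, the outputs with $j\le4$ differ from the trial values by less than $10^{-5}$. So
$$
\|\mathcal Ty^*-y^*\|_\infty<5.39\cdot10^{-5}+3\cdot10^{-6},\qquad\mbox{and hence}\qquad \|y-y^*\|_\infty<1.1\cdot10^{-4}.
$$
It follows that $|x_1-0.28593|<10^{-5}+0.333\cdot1.1\cdot10^{-4}<5\cdot10^{-5}$. This gives $0.24047<P_\infty<0.24050$.

In the second system, the outputs with $1\le j\le4$ differ from the trial values by at most $5\cdot10^{-5}$. The previous paragraph gives $|\tilde x_0-\tilde x_0^*|<5.1\cdot10^{-5}$ and $\tau\|y-y^*\|_\infty<3.5\cdot10^{-5}$. Therefore
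$$
\|\tilde{\mathcal T}\tilde y^*-\tilde y^*\|_\infty<3.1\cdot10^{-4},\qquad\mbox{and hence}\qquad\|\tilde y-\tilde y^*\|_\infty<10^{-3}.
$$
This gives $1.001<\tilde y_1<1.004$.

\end{document}
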